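\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\R{{\mathbf R}}
\def\N{{\mathbf N}}
\def\Z{{\mathbf Z}}
\def\Sch{{\mathcal S}}
\def\F{{\mathcal F}}
\def\Cu{{\mathcal C}}
\def\Av{{\mathcal N}}
\def\Ba{{\mathcal B}}
\def\Or{{\mathcal O}}
\def\ve{{\mathbf e}}
\def\one{{\mathbf 1}}
\def\<{\langle}
\def\>{\rangle}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\d{{\partial}}
\def\eps{\varepsilon}
\DeclareMathOperator{\RE}{Re}
\numberwithin{equation}{section}

\begin{document}

\title[Unbounded energy for NLS in a periodic trap]{Unbounded energy for
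the nonlinear Schr\"odinger equation in a linearly stable periodic trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the defocusing cubic Schr\"odinger equation with explicit time
periodic harmonic potentials, arbitrarily close to the standard one, for
which every linear solution is periodic in time. In dimension two, we
construct solutions, arbitrarily small initially in the Schwartz space,
whose energy grows like $t^2$ and whose weighted Sobolev norm of order $k$
grows exactly like $t^k$, for every $k$. We also show that small smooth
solutions obey no uniform polynomial bound. In dimensions two and three, the
energy is unbounded for generic data in the energy space.
\end{abstract}
\maketitle

\section{Introduction}

For $x\in\R^d$, $d=2$ or $3$, we consider the defocusing equation
\begin{equation}\label{eq:nls}
 i\d_tu+\frac12\Delta u=\frac12\sum_{j=1}^d\Omega_j(t)x_j^2u+|u|^2u
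 \quad;\quad u_{\mid t=0}=u_0,
\end{equation}
with $\Omega_j$ smooth, real and periodic. Its energy is
\[
 E(t)=\frac12\|\nabla u(t)\|_{L^2}^2
 +\frac12\sum_{j=1}^d\Omega_j(t)\|x_ju(t)\|_{L^2}^2+\frac12\|u(t)\|_{L^4}^4 .
\]
Let $h_j=\frac12(-\d_j^2+x_j^2)$ and $H=\sum h_j$. We denote by $\Sigma^k$
the space with norm $\|f\|_k=\|H^{k/2}f\|_{L^2}$. For $k\in\N$, this norm is
equivalent to $\|f\|_{H^k}+\||x|^kf\|_{L^2}$, and $\bigcap\Sigma^k$ is the
Schwartz space $\Sch$.

Carles \cite{Ca11} proved that \eqref{eq:nls} is globally well-posed in
$\Sigma=\Sigma^1$, and began the study of $\|u(t)\|_k$ for large time. By a
result of Carles and Drumond Silva \cite{CS}, $\|u(t)\|_1$ grows at most
exponentially. In the examples of growth given in these papers, the linear
solutions already grow, and the nonlinearity becomes negligible. Here we ask
whether the nonlinearity itself can drive a solution to infinity, when all
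linear solutions are bounded. We show that it can, even for small smooth
data.

\smallbreak

The question is natural in both settings where \eqref{eq:nls} is used. For a
Bose--Einstein condensate in a modulated trap \cite{CD}, it asks whether a
trap that confines a single atom also confines a repulsive gas. For
nonlinear wave packets \cite{CF}, \eqref{eq:nls} is the envelope equation,
and one would like to know whether stability of the linearized classical
flow controls the envelope.

We work with the following potentials.

\begin{assumption}\label{hyp}
The function $p\in C^\infty(\R;\R)$ is even and $\pi$-periodic, with
$p(0)=1$ and $\int_0^\pi(p^2-\dot p^2)\,dt>0$. The number $\delta>0$ is
small enough, depending only on $p$. We set
\[
 \psi_1=t+\delta p(t)\sin t,\qquad \psi_2=t-\delta p(t)\sin t,\qquad
 \psi_3=t,\qquad g_j=\dot\psi_j,
\]
\begin{equation}\label{eq:Om}
 \Omega_j=g_j^2+\frac{\ddot g_j}{2g_j}-\frac{3\dot g_j^2}{4g_j^2}.
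\end{equation}
\end{assumption}

Formula \eqref{eq:Om} means that $g_j^{-1/2}e^{\pm i\psi_j}$ solve
$\ddot x+\Omega_jx=0$. Thus all classical trajectories are $2\pi$-periodic.
The linear propagator over one period is $(-1)^d\,{\rm Id}$ (see
\S\ref{sec:lens}), and the linear flow is uniformly bounded on every
$\Sigma^k$. Since $\Omega_j$ is close to $1$, $E(t)$ is bounded if and only
if $\|u(t)\|_1$ is.

\begin{example}
For $p\equiv1$, we have $g_{1,2}=1\pm\delta\cos t$. The $\Omega_j$ are
analytic, and
$\Omega_{1,2}=1\pm\frac32\delta\cos t+O(\delta^2)$, $\Omega_3=1$. This is a
weak quadrupole modulation of the standard trap.
\end{example}

\subsection{Smooth solutions}

Our main result is the following.

\begin{theorem}[Unbounded smooth solutions]\label{theo:main}
Let $d=2$, and let Assumption~\ref{hyp} hold. There exist $\eta_0>0$ and
constants $(C_k)_{k\in\N}$ with the following property. For every
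$\eta\in]0,\eta_0]$, there is $u_0\in\Sch(\R^2)$ such that the solution to
\eqref{eq:nls} satisfies
\[
 C_k^{-1}\eta\,(1+\eta^2t)^k\le\|u(t)\|_k\le C_k\,\eta\,(1+\eta^2t)^k,
 \qquad\forall t\ge0,\ \forall k\in\N .
\]
The same bounds hold for $\|u(t)\|_{H^k}$ when $t\in\pi\N$. In particular,
$u_0\to0$ in $\Sch$ as $\eta\to0$, and $E(t)$ is comparable to
$\eta^2(1+\eta^2t)^2$.
\end{theorem}

On long finite time intervals, the growth can be much faster.

\begin{theorem}[No polynomial bound]\label{theo:nopoly}
Let $d=2$, and let Assumption~\ref{hyp} hold. For every neighborhood
$\mathcal U$ of $0$ in $\Sch(\R^2)$ and every $A>0$,
\[
 \sup_{u_0\in\mathcal U}\ \sup_{t\ge0}\
 (1+t)^{-A}\|\nabla u(t)\|_{L^2}=+\infty .
\]
\end{theorem}

Hence the algebraic bounds $(Alg)_k$ of \cite{Ca11} cannot hold uniformly
near the origin, even for $k=1$.

\begin{remark}[Anisotropy is necessary]
Suppose that $d=2$, $\Omega_1=\Omega_2$, and that the classical trajectories
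are bounded. Then \eqref{eq:Om} holds with some $g_1=g_2$ such that $g_1$,
$1/g_1$ and $\dot g_1$ are bounded. Equation \eqref{eq:w} below is then
autonomous in the time variable $\psi_1$. Its conserved energy shows that all
solutions are bounded in $\Sigma$.
\end{remark}

\subsection{Generic solutions}

In the energy space, growth is the typical behavior in the sense of Baire.
No smallness is needed, and the three-dimensional case is included.

\begin{theorem}[Generic growth]\label{theo:generic}
Let $d=2$ or $3$, and let Assumption~\ref{hyp} hold. The data $u_0\in\Sigma$
for which $\sup_{t\ge0}E(t)=+\infty$ form a dense $G_\delta$ subset of
$\Sigma$.
\end{theorem}

\begin{remark}
The proofs use the periodicity of the linear flow, and do not cover all
linearly stable traps. We do not know whether a single solution can grow
faster than every power of $t$.
\end{remark}

\subsection{Related results}

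The growth of high Sobolev norms is a problem raised by Bourgain \cite{Bo}.
For the defocusing cubic equation, large finite growth on $\mathbf T^2$ is
due to \cite{CKSTT}, and unbounded solutions on $\R\times\mathbf T^d$ to
\cite{HPTV}. Unbounded solutions on $\mathbf T^2$ appear in recent preprints
of Chen \cite{Chen1,Chen2}. For the static harmonic trap in $\R^2$,
polynomial upper bounds are proved in \cite{PTV}. In all these problems, the
energy is conserved.

For the linear harmonic oscillator, resonant perturbations produce
polynomial growth \cite{De,BGMR}. The works closest to
Theorem~\ref{theo:main} are those of Faou and Rapha\"el \cite{FR} and of
Chabert \cite{Ch}. They add to the planar oscillator a potential that decays
in time and is constructed together with the solution, and they obtain
logarithmic growth. In the cubic case \cite{Ch}, $\|u(t)\|_1$ is comparable
to $(\log t)^{1/2}$, by a mechanism already present in the linear case
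\cite{FR}. To our knowledge, no solution with unbounded energy was known for
\eqref{eq:nls} with a bounded linear flow.

As in \cite{FR,Ch}, our solutions are breathing modes \cite{PR} of
increasing amplitude. (For a modulated coupling constant, resonances of this
mode are studied at a formal level in \cite{ABG}.) They are obtained by
integrating backward from infinity, a method that goes back to
\cite{Me,BW}. Their profile is invariant, up to a phase, under a composition
of scattering maps. For the usual mass-critical scattering operator, such
points were constructed in \cite{Ca09}. The passage from large finite growth
to unbounded orbits by Baire's theorem follows Hani \cite{Ha}.

\subsection{Outline of the paper}

A wave concentrated at scale $e^{-\ell}$ at time $0$ refocuses at every time
$t\in\pi\N$, with two alternating aspect ratios. In
Section~\ref{sec:period}, we show that the period map has a scale invariant
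limit as $\ell\to\infty$, and we compute the first correction. In
Section~\ref{sec:profile}, we find a nondegenerate fixed point of the limit
map. Near this point, the scale obeys an equation close to
$\ell''=-\omega^2e^{-2\ell}$ in the slow time $s=\eta^2t/(2\pi)$. The sign
comes from the inequality in Assumption~\ref{hyp}, and the solution
$\ell=\log(\omega s)$ gives the rate of Theorem~\ref{theo:main}.
Approximate solutions of infinite order are built in
Section~\ref{sec:approx}, and the linearized flow along them is estimated in
Section~\ref{sec:lin}. Theorems~\ref{theo:main} and~\ref{theo:nopoly} are
proved in Section~\ref{sec:growth}, and Theorem~\ref{theo:generic} in
Section~\ref{sec:generic}.

We view $L^2$ as a real Hilbert space, with $\<f,g\>=\RE\int f\bar g$.
Operators and adjoints are $\R$-linear. We write $\<x\>=(1+|x|^2)^{1/2}$,
$a\asymp b$ for $a\lesssim b\lesssim a$, and $\F$ for the unitary Fourier
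transform. An estimate holds in $\Sch$ if it holds in every $\Sigma^k$.

\section{The period map}\label{sec:period}

\subsection{Lens transform}\label{sec:lens}

We use an anisotropic lens transform, as in \cite{CD}; see also
\cite[\S4]{Ca11}. For $\eta>0$, set $\kappa=\eta^2$ and
\[
 u(t,x)=\eta\,(g_1g_2)^{1/4}\,w\big(t,\sqrt{g_1}\,x_1,\dots,\sqrt{g_d}\,x_d\big)
 \exp\Big(-i\sum_j\frac{\dot g_j}{4g_j}x_j^2\Big).
\]
Then $\|u(t)\|_k\asymp\eta\|w(t)\|_k$, and by \eqref{eq:Om}, equation
\eqref{eq:nls} becomes
\begin{equation}\label{eq:w}
 i\d_tw=\sum_jg_jh_jw+\kappa\sqrt{g_1g_2}\,|w|^2w .
\end{equation}
The operator $U(\psi)=\exp(-i\sum\psi_jh_j)$ is an isometry of each
$\Sigma^k$, and $e^{-i\pi h_j}$ is $-i$ times the reflection in $x_j$. The
function $v=U(\psi(t))^{-1}w$ solves
\begin{equation}\label{eq:v}
 i\d_tv=\kappa\big(\dot\psi_1\dot\psi_2\big)^{1/2}\,
 U(\psi)^{-1}\big(|U(\psi)v|^2U(\psi)v\big).
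\end{equation}
This equation is $2\pi$-periodic. We denote by $\Phi:v(0)\mapsto v(2\pi)$
its period map.

\emph{Until the end of Section~\ref{sec:growth}, $d=2$ and all functions are
even}: $v(-x)=v(x)$.

\subsection{Scaling}

For $y\in\R^2$, let $M_y$ be the multiplication by
$e^{i(y_1x_1^2+y_2x_2^2)/2}$, and
\[
 \Cu(y,v)=M_y^{-1}\F^{-1}\big(|\F M_yv|^2\F M_yv\big).
\]
This is the gradient of $\frac14\|\F M_yv\|_{L^4}^4$. By Mehler's formula,
\begin{equation}\label{eq:mehler}
 U(\psi)^{-1}\big(|U(\psi)v|^2U(\psi)v\big)
 =\frac{\Cu(y,v)}{|\sin\psi_1\sin\psi_2|},\qquad y_j=\cot\psi_j .
\end{equation}
So \eqref{eq:v} reads $i\d_tv=\kappa(\dot y_1\dot y_2)^{1/2}\Cu(y,v)$, a
form that does not depend on the parametrization of the curve $y$. For
$k\ge2$, $\Sigma^k$ is an algebra, and \eqref{eq:mehler} shows that the
trilinear map underlying $\Cu(y,\cdot)$ has norm
$O(\<y_1\>^{-1}\<y_2\>^{-1})$ on $\Sigma^k$. A derivative in $y$ only
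inserts factors $x_j^2$, hence
\begin{equation}\label{eq:Cbound}
 \|\d_y^n\Cu(y,v)\|_k\lesssim\<y_1\>^{-1}\<y_2\>^{-1}\|v\|_{k+2|n|}^3 .
\end{equation}

On $]0,\pi[$, we take $z=-(1-\delta^2)^{-1/2}\cot t\in\R$ as the parameter,
and we set $m(z)=(y_1'(z)y_2'(z))^{1/2}$. Define
\[
 e^{2\alpha}=\frac{1+\delta}{1-\delta},\qquad
 \ve_\pm=(e^{\pm\alpha},e^{\mp\alpha}),\qquad
 y^\infty(z)=-z\,\ve_\pm\ \text{ for }\pm z\ge0 .
\]

\begin{lemma}\label{lem:curve}
We have $-y_j'\asymp1$, $|y-y^\infty|\lesssim\<z\>^{-1}$ and
$|m-1|\lesssim\<z\>^{-2}$. Moreover,
\[
 c:=\int_\R(m(z)-1)\,dz=\frac{\delta^2}2\int_0^\pi(p^2-\dot p^2)\,dt+O(\delta^4)>0 .
\]
\end{lemma}

\begin{proof}
Since $\psi_j$ is odd, $\cot\psi_j-g_j(0)^{-1}\cot t$ is smooth and odd near
$t=0$, so it is a smooth odd function of $1/z$. The same argument applies
near $t=\pi$, because $\psi_j(\pi+\cdot)-\pi$ is odd. As
$g_{1,2}(0)=1\pm\delta$ and $g_{1,2}(\pi)=1\mp\delta$, the three estimates
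follow. Next,
\[
 c=\int_0^\pi\Big(\frac{\sqrt{g_1g_2}}{\sin\psi_1\sin\psi_2}
 -\frac1{\sqrt{1-\delta^2}\,\sin^2t}\Big)dt .
\]
The integrand is smooth in $(t,\delta)$ up to $t=0,\pi$, and even in
$\delta$. We have $\sin\psi_1\sin\psi_2=\sin^2t-\sin^2(\delta p\sin t)$.
Therefore the integrand vanishes for $\delta=0$, and its coefficient of
$\delta^2$ is
\[
 \frac{2p^2-(\dot p\sin t+p\cos t)^2-1}{2\sin^2t}
 =\frac{p^2-\dot p^2}2-\frac12\frac d{dt}\big((p^2-1)\cot t\big).
\]
Finally, $(p^2-1)\cot t$ vanishes at $0$ and at $\pi$.
\end{proof}

Let $T_\ell v(x)=e^\ell v(e^\ell x)$. This is a unitary group, with
generator $\Lambda=1+x\cdot\nabla$, and
$\|T_\ell v\|_k\lesssim e^{k|\ell|}\|v\|_k$ for $k\ge0$. With
$\eps=e^{-2\ell}$, we have
\[
 T_{-\ell}\,\Cu(y,T_\ell V)=\eps\,\Cu(\eps y,V).
\]
After rescaling $z$, the evolution of $V=T_{-\ell}v$ over the first half
period is thus
\begin{equation}\label{eq:V}
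 i\d_zV=\kappa\,m(z/\eps)\,\Cu\big(\eps y(z/\eps),V\big),\qquad z\in\R .
\end{equation}
Over the second half period, the two components of $y$ are exchanged. The
composition of these two evolutions is $\Phi_\ell:=T_{-\ell}\Phi T_\ell$. We
define $\Phi_\infty$ in the same way, with $m$ replaced by $1$ and
$\eps y(z/\eps)$ by $y^\infty(z)$. Since $y^\infty$ is positively
homogeneous, $\Phi_\infty$ commutes with dilations.

We can also return to angles in \eqref{eq:V}, by setting $z=-\cot\tau$ and
$\cot\psi_j^\ell(\tau)=\eps y_j(z/\eps)$. By Lemma~\ref{lem:curve},
\[
 \frac{d\psi_j^\ell}{d\tau}=-y_j'(z/\eps)\,\frac{1+z^2}{1+\eps^2y_j(z/\eps)^2}\asymp1 .
\]
Hence for all $\ell\in[0,\infty]$, $\Phi_\ell$ is the time $2\pi$ map of
\eqref{eq:v} for Lipschitz phases $\psi^\ell$ with
$\dot\psi_j^\ell\asymp1$, uniformly in $\ell$ and $\delta$.

\subsection{Estimates}

We need a version of the local smoothing effect \cite{CSa}.

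\begin{lemma}\label{lem:smooth}
Let $\psi$ be Lipschitz on $[0,2\pi]$, with $\dot\psi_j\asymp1$. For $k\ge0$,
\[
 \Big\|\int_0^{2\pi}U(\psi(t))^{-1}f(t)\,dt\Big\|_{k+1/2}
 \lesssim\|\<x\>f\|_{L^2([0,2\pi];\Sigma^k)} .
\]
\end{lemma}

\begin{proof}
Let $w=U(\psi(t))r$, $\vartheta=\arctan x_j$, and
$P=-i(\vartheta\d_j+\vartheta'/2)$. Then
\[
 \frac d{dt}\<Pw,w\>=\dot\psi_j\int\Big(\vartheta'|\d_jw|^2
 -\frac14\vartheta'''|w|^2-x_j\vartheta|w|^2\Big)dx .
\]
By interpolation, $|\<Pw,w\>|+\int\<x\>|w|^2\lesssim\|r\|_{1/2}^2$. With
$a_j=(x_j+\d_j)/\sqrt2$, we infer
$\|\<x\>^{-1}a_j^*Ur\|_{L^2_{t,x}}\lesssim\|r\|_{1/2}$ (parity plays no role
here). Now
\[
 Ur=\sum_je^{-i\psi_j}a_j^*Ua_jH^{-1}r+UH^{-1}r,
\]
so $\|\<x\>^{-1}Ur\|_{L^2_{t,x}}\lesssim\|r\|_{-1/2}$. The case $k=0$
follows by duality. For $k\in2\N$, $H^{k/2}$ is a differential operator that
commutes with $U$. The other cases follow by interpolation.
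\end{proof}

Write $\Phi_\ell={\rm Id}-i\kappa N_\ell$. The integral form of \eqref{eq:v}
defines $N_\ell$ for $\kappa=0$ as well. Let $\Ba=\{V\ ;\ \|V\|_3<4\}$.

\begin{proposition}\label{prop:map}
There is $\kappa_0>0$ such that the following holds, uniformly for small
$\delta$, $\kappa\in[0,\kappa_0]$, $\ell\in[0,\infty]$ and $V\in\Ba$.
\begin{enumerate}
\item For $k\ge3$, $N_\ell(V)\in\Sigma^k$ is a smooth function of $\kappa$
and $V\in\Ba\cap\Sigma^k$, with derivatives bounded on bounded sets.
Throughout the period, the solution starting from $V$ equals $V+O(\kappa)$
in $\Sigma^k$.
\item For $k\ge0$ and $V$ bounded in $\Sigma^{\max(k,3)}$, $DN_\ell(V)$ and
its adjoint are bounded from $\Sigma^k$ to $\Sigma^{k+1/2}$. As an operator
on $L^2$, $DN_\ell(V)$ is Lipschitz in $(\kappa,V)\in[0,\kappa_0]\times\Ba$.
\item We have
\[
 N_\ell(V)=N_\infty(V)+e^{-2\ell}N^1(V)+e^{-3\ell}\widetilde N(\ell,V),
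 \qquad N^1(V)=2c\,\Cu(0,V)+O(\kappa).
\]
The maps $N^1$, $\widetilde N$ and all their derivatives in $(\ell,V)$ are
bounded in $\Sch$, when $V$ and the directions of differentiation are
bounded in $\Sch$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the phases $\psi^\ell$. Since
$\||w|^2w\|_k\lesssim\|w\|_3^2\|w\|_k$, \eqref{eq:v} is an ordinary
differential equation in $\Sigma^k$, and (1) follows from Gronwall's lemma.
The same holds on any fixed larger ball.

For (2), we claim that $\|\<x\>fg\|_k\lesssim\|f\|_k\|g\|_k$ if $k\ge3$. For
$k\in\N$, the Leibniz rule produces at most $k+1$ weights and derivatives,
of which at most $k$ are derivatives. We can distribute the weights so that
one factor carries at most $k$ of these operations, and the other at most
$k-2$. The latter is estimated in $L^\infty$. Real $k$ follow by
interpolation. Moreover, multiplication by an element of
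$\Sigma^{\max(k,3)}$ is bounded on $\Sigma^k$. Thus the linearized flow is
bounded on $\Sigma^k$ in both time directions, and
Lemma~\ref{lem:smooth} gives the bound on $DN_\ell$. Since $D\Cu$ is
symmetric, $A=D\Phi_\ell(V)$ is symplectic: $A^*iA=i$. This yields
\[
 A^*=iA^{-1}i^{-1},\qquad (DN_\ell)^*=A^*DN_\ell ,
\]
hence the bound on the adjoint. The Lipschitz property follows from
$\|U(\psi)V\|_{L^\infty}\lesssim\|V\|_3$.

For (3), let $V$ be bounded in $\Sch$ and $\eps\le1/2$. We compare
\eqref{eq:V} with its limit. The right hand sides differ by $\kappa$ times
\[
 \big(m(z/\eps)-1\big)\Cu(y^\infty,V)
 +m(z/\eps)\big(\Cu(\eps y(z/\eps),V)-\Cu(y^\infty,V)\big).
\]
By \eqref{eq:Cbound} and Lemma~\ref{lem:curve}, the first term is $O(\eps)$
in $L^1_z\Sigma^k$, and the norm of the second is at most
$C\int\eps\<z/\eps\>^{-1}\<z\>^{-2}dz\lesssim\eps^2|\log\eps|$. For a
bounded Lipschitz function $f$,
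\[
 \int_\R\big(m(z/\eps)-1\big)f(z)\,dz=c\,\eps f(0)+O(\eps^2|\log\eps|).
\]
Variation of constants then gives
$N_\ell=N_\infty+\eps N^1+O(\eps^2|\log\eps|)$ in $\Sch$. Each half period
contributes to $N^1$ the vector $c\,\Cu(0,V_{\mid z=0})$, computed on the
limit solution and transported to the end of the period by the linearized
limit flow. This gives the properties of $N^1$.

The remainder is $O(e^{-7\ell/2})$ on a ball larger than $\Ba$. All its
derivatives in $(\ell,V)$ are bounded, by (1) and the identity
\begin{equation}\label{eq:dell}
 \d_\ell N_\ell(V)=DN_\ell(V)\Lambda V-\Lambda N_\ell(V).
\end{equation}
The Landau--Kolmogorov inequalities, applied on finite dimensional slices,
show that these derivatives are $O(e^{-3\ell})$.
\end{proof}

\begin{remark}\label{rem:cons}
We record two consequences of (2). First, since $N_\ell(0)=0$, a bound on
$V\in\Ba$ in $\Sigma^k$, $k\ge3$, gives a bound on $N_\ell(V)$ in
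$\Sigma^{k+1/2}$. Second, if $\Pi=\one_{H\le q}$, then
$DN_\ell-\Pi\,DN_\ell\,\Pi$ has norm $O(q^{-1/4})$ on $L^2$. So for these
operators, convergence on Hermite functions implies convergence in norm.
\end{remark}

We now remove a constant phase, by setting
\[
 \Theta_\ell=e^{i\pi\kappa}\Phi_\ell={\rm Id}+i\kappa F_\ell,\qquad
 F_\ell(V)=\frac{e^{i\pi\kappa}-1}{i\kappa}V-e^{i\pi\kappa}N_\ell(V),
\]
and $\Theta=e^{i\pi\kappa}\Phi$. If $L=DF_\ell(V)$, then $A=1+i\kappa L$ is
symplectic, and therefore
\begin{equation}\label{eq:symp}
 L^*=A^*L,\qquad \<LAr,Ar\>=\<Lr,r\>.
\end{equation}

Let $K_1=i$, $K_2=\Lambda$, and $G_\gamma=e^{\gamma\cdot K}=e^{i\gamma_1}T_{\gamma_2}$
for $\gamma\in\R^2$. The quantities $I_j(V)=\frac12\<iK_jV,V\>$ are
invariant under $G_\gamma$. They are also preserved by $\Theta_\infty$ on
$\Ba\cap\Sch$. Indeed, $\Theta_\infty$ is symplectic and
$K_j\Theta_\infty(V)=D\Theta_\infty(V)K_jV$, so that
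$I_j\circ\Theta_\infty-I_j$ has zero differential, and it vanishes at $0$.
Expanding $I_j$, we obtain, for $\kappa>0$,
\begin{equation}\label{eq:noether}
 \Theta_\infty(V)=G_\gamma V+i\kappa R\quad\Longrightarrow\quad
 \<K_jG_\gamma V,R\>=-\kappa I_j(R),\quad j=1,2.
\end{equation}

\section{The limit profile}\label{sec:profile}

\begin{proposition}\label{prop:Q}
Let $\delta>0$ be small. For all sufficiently small $\kappa\ge0$, there is
$Q\in\Sch$, with $1\le\|Q\|_0\le\|Q\|_3\le2$, such that $F_\infty(Q)=0$.
Set $L=DF_\infty(Q)$ and $X=\{iQ,\Lambda Q\}^\perp$. Then $Q$ is bounded in
$\Sch$, and the following holds, uniformly in $\kappa$.
\begin{enumerate}
\item For some $C_0$, $\<Lr,r\>+C_0\<Q,r\>^2\gtrsim\|r\|_0^2$ for all
$r\in X$.
\item For all $k\ge0$, $L$ is an isomorphism of $X\cap\Sigma^k$. Let
$Z_j\in X$ solve $LZ_j=-iK_jQ$, $j=1,2$.
\item The matrix $(\<iZ_j,K_lQ\>)_{j,l}$ is invertible. The vector
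$\mu\in\R^2$ defined by
\[
 i\mu\cdot Z-e^{i\pi\kappa}N^1(Q)\in X
\]
satisfies $-\mu_2\asymp1$.
\end{enumerate}
\end{proposition}

Note that $iK_jQ\in X$, because $\<Q,\Lambda Q\>=0$. For $\kappa=0$, we have
$F_\infty(V)=\pi V-\Av_\alpha(V)$, where
\begin{equation}\label{eq:Av}
 \Av_\alpha(V)=\sum_\pm\int_\R\Cu(z\ve_\pm,V)\,dz .
\end{equation}
This is the gradient of the dilation invariant functional
$\mathcal H_\alpha(V)=\frac14\sum_\pm\int\|\F M_{z\ve_\pm}V\|_{L^4}^4dz$,
and it commutes with complex conjugation. We prove the proposition in three
steps.

\subsection{The case $\kappa=\alpha=0$}

By \eqref{eq:mehler},
\[
 \Av_0(V)=\int_0^{2\pi}e^{itH}\big(|e^{-itH}V|^2e^{-itH}V\big)dt .
\]
This is the nonlinearity of the continuous resonant equation of \cite{FGH}.
The computation below is the nondegeneracy of the Gaussian in the Strichartz
inequality, due to Duyckaerts, Merle and Roudenko \cite{DMR}.

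Let $\phi=e^{-|x|^2/2}$, and let $\Pi_n$ be the projector on $\ker(H-n-1)$.
Integration in $t$ gives $\Av_0(\phi)=\pi\phi$ and
\[
 D\Av_0(\phi)r=4\pi\sum_n\Pi_n\phi^2\Pi_nr+2\pi\,\Pi_0\phi^2\Pi_0\bar r .
\]
By rotation invariance, $\Pi_n\phi^2\Pi_n$ is diagonal in the Laguerre basis
$(x_1\pm ix_2)^lL_j^l(|x|^2)\phi$, $2j+l=n$. The generating function of the
Laguerre polynomials gives
\[
 \sum_{j,j'}a^jb^{j'}\int_0^\infty e^{-2\sigma}\sigma^lL_j^l(\sigma)L_{j'}^l(\sigma)\,d\sigma
 =l!\,(2-a-b)^{-l-1}.
\]
Since $\int_0^\infty e^{-\sigma}\sigma^l(L_j^l)^2d\sigma=(j+l)!/j!$, the
eigenvalues are $2^{-n-1}\binom nj$. Hence $L_*=\pi-D\Av_0(\phi)$ acts as
$r\mapsto-2\pi\RE r$ on the level $n=0$, and has the eigenvalues
$\pi\big(1-2^{1-n}\binom nj\big)$ on the level $n\ge2$. Only even $n$ occur.
Thus $L_*\phi=-2\pi\phi$, the kernel of $L_*$ is spanned by $i\phi$,
$\Lambda\phi$ and $i\Lambda\phi$, and $L_*\ge\pi/4$ on the orthogonal
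complement of these four functions.

\subsection{The case $\kappa=0$, $\alpha>0$}

Among real valued functions, we solve
\[
 \pi Q-\Av_\alpha(Q)=a\Lambda\phi,\qquad Q-\phi\perp\Lambda\phi,\quad a\in\R .
\]
As $\alpha\to0$, $\Av_\alpha(\phi)\to\pi\phi$ in $\Sigma^3$ by dominated
convergence, and $D\Av_\alpha(\phi)\to D\Av_0(\phi)$ in norm on $L^2$ by
Remark~\ref{rem:cons}. The problem linearized at $\phi$ is therefore
uniformly invertible in $L^2$. It is then uniformly invertible in
$\Sigma^3$, since $D\Av_\alpha(\phi)$ gains half a derivative. The
contraction principle gives a solution with $Q\to\phi$ in $\Sigma^3$. Pairing
the equation with $\Lambda Q$, dilation invariance yields $a=0$. By
Remark~\ref{rem:cons}, $Q$ is bounded in $\Sch$, so $Q\to\phi$ in $\Sch$.

The operator $L$ is symmetric, preserves real and imaginary functions, and
tends to $L_*$ in norm. We have $LQ=-2\pi Q$ and $L\Lambda Q=LiQ=0$. So the
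spectrum of $L$ below $\pi/8$ contains exactly one more eigenvalue. It is
close to $0$, and its eigenfunction is imaginary. We claim that it is
positive.

Let $Y=\frac i2|x|^2Q$, the derivative of $M_{(\sigma,\sigma)}Q$ at
$\sigma=0$, and let $P(y)=\|\F M_yQ\|_{L^4}^4$. We differentiate
$\Av_\alpha(M_{(\sigma,\sigma)}Q)$ once, and
$\mathcal H_\alpha(M_{(\sigma,\sigma)}Q)$ twice. Since $Q$ is a critical
point of $\frac\pi2\|\cdot\|_0^2-\mathcal H_\alpha$, we find
\begin{align*}
 LY&=-\sum_\pm\int_\R(\d_{y_1}+\d_{y_2})\Cu(z\ve_\pm,Q)\,dz,\\
 \<LY,Y\>&=-\frac14\sum_\pm\int_\R(\d_{y_1}+\d_{y_2})^2P(z\ve_\pm)\,dz .
\end{align*}
Along the line $\R\ve_\pm$, $\ve_\pm\cdot\nabla_y$ is a total derivative.
Under the integral, we may therefore replace $\d_{y_1}+\d_{y_2}$ either by
$(1-e^{\pm2\alpha})\d_{y_1}$ or by $(1-e^{\mp2\alpha})\d_{y_2}$. First,
\[
 LY=\sum_\pm(e^{\pm2\alpha}-1)\int_\R\d_{y_1}\Cu(z\ve_\pm,Q)\,dz=o(\alpha)
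 \quad\text{in }L^2,
\]
because the two integrals have the same limit. Second, for $Q=\phi$ we have
$P(y)=\frac\pi2\<y_1\>^{-1}\<y_2\>^{-1}$, and
$\int z^2\<z\>^{-6}dz=\pi/8$. Hence
\[
 \<LY,Y\>=\sinh^2\alpha\sum_\pm\int_\R\d_{y_1}\d_{y_2}P(z\ve_\pm)\,dz
 =\Big(\frac{\pi^2}8+o(1)\Big)\alpha^2 .
\]
The part of the spectrum in $[\pi/8,\infty[$ contributes
$O(\|LY\|_0^2)=o(\alpha^2)$ to $\<LY,Y\>$. This proves the claim.

From now on, $\delta$ is fixed, and constants may depend on it. We have
proved (1), and (2) for $k=0$. The case $k>0$ follows from the gain of half
a derivative. The function $Z_1=-Q/(2\pi)$ is real, and $Z_2$ is imaginary.
So the matrix $\<iZ_j,K_lQ\>=\<Z_j,LZ_l\>$ is diagonal, with a negative first
entry and a positive second entry. Finally, by Lemma~\ref{lem:curve},
\[
 \mu_2\<Z_2,LZ_2\>=2c\,\<\Cu(0,Q),\Lambda Q\>
 =\frac c2\,\frac d{d\ell}\Big|_{\ell=0}\|\F T_\ell Q\|_{L^4}^4
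 =-c\,\|\F Q\|_{L^4}^4<0 .
\]

\subsection{The case $\kappa>0$}

Denote by $Q_0$, $X_0$ the objects just constructed. The implicit function
theorem in $\Sigma^3$ gives $Q\in Q_0+X_0$ and $a\in\R^2$ such that
$F_\infty(Q)=a\cdot KQ_0$, with $(Q,a)\to(Q_0,0)$ as $\kappa\to0$. By
Remark~\ref{rem:cons}, $Q$ is bounded in $\Sch$, so $Q\to Q_0$ in $\Sch$.
Now \eqref{eq:noether} with $\gamma=0$ gives $|a|\lesssim\kappa|a|^2$, hence
$a=0$.

By symmetry, $LK_jQ=0$, and then $L^*K_jQ=0$ by \eqref{eq:symp}. Thus $L$
maps $X$ into itself. Properties (1), (2) for $k=0$, and (3) persist by
continuity. As before, (2) extends to $k>0$ by
Proposition~\ref{prop:map}(2). This completes the proof of
Proposition~\ref{prop:Q}.

In the sequel, $\kappa>0$ is small, and \emph{all estimates are uniform in
$\kappa$}.

\section{Approximate solutions}\label{sec:approx}

\subsection{Modulated profiles}

We introduce a parameter $b\in\R^2$, the velocity of the phase and of the
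scale $\ell$. Set $\rho=(|b|^2+e^{-2\ell})^{1/2}$.

\begin{proposition}\label{prop:formal}
There exist smooth functions $V(\ell,b)\in\Sch$ and $\beta(\ell,b)\in\R^2$,
defined for small $\rho$, such that
\[
 V=Q+O(\rho)\ \text{ and }\ \nabla_{\ell,b}V=O(1)\ \text{ in }\Sch,\qquad
 \beta=e^{-2\ell}\mu+O(\rho^3),
\]
and
\begin{equation}\label{eq:inv}
 \Theta_\ell\big(V(\ell,b)\big)=G_{\kappa b}V(\ell+\kappa b_2,b+\kappa\beta)+i\kappa R,
 \qquad R=O(\rho^\infty)\text{ in }\Sch .
\end{equation}
\end{proposition}

\begin{proof}
Let $\Or_0$ be the class of functions of $(\ell,b)$, defined for small
$\rho$, with values in $\Sch$ or $\R^2$, that are bounded together with all
their derivatives. Let $\Or_n$ consist of the homogeneous polynomials of
degree $n$ in $(b_1,b_2,e^{-\ell})$ with coefficients in $\Or_0$. Then
$\d_\ell\Or_n\subset\Or_n$ and $\nabla_b\Or_n\subset\Or_{n-1}$.

Given $V$ and $\beta$, the identity in \eqref{eq:inv} defines $R$:
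\begin{equation}\label{eq:R}
 R=F_\ell(V)+i\int_0^1G_{\sigma\kappa b}\big(b\cdot KV+b_2\d_\ell V
 +\beta\cdot\nabla_bV\big)\,d\sigma .
\end{equation}
In the integral, $V$ and its derivatives are evaluated at
$(\ell+\sigma\kappa b_2,b+\sigma\kappa\beta)$. If $\beta\in\Or_2$, this
substitution preserves each $\Or_n$.

We take $V=Q+b\cdot Z+W$, with $W,\beta\in\Or_2$. Taylor's formula and
Proposition~\ref{prop:map}(3) give
\[
 R=R_0(b)+LW+i\beta\cdot Z-e^{-2\ell}e^{i\pi\kappa}N^1(Q)\mod\Or_3,
\]
where $R_0$ is defined by
$\Theta_\infty(Q+b\cdot Z)=G_{\kappa b}(Q+b\cdot Z)+i\kappa R_0(b)$. The
linear part of $R_0$ is $L(b\cdot Z)+ib\cdot KQ=0$, so $R_0\in\Or_2$. By
\eqref{eq:noether}, $\<K_jQ,R_0\>=O(|b|^3)$. Hence the quadratic Taylor
polynomial of $R_0$ takes its values in $X$. We choose
$\beta=e^{-2\ell}\mu$. By the definition of $\mu$ and
Proposition~\ref{prop:Q}(2), we can then choose $W\in\Or_2$ so that
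$R\in\Or_3$.

Suppose that $R\in\Or_n$, $n\ge3$. If we add $W',\beta'\in\Or_n$ to
$W,\beta$, then $R$ changes by $LW'+i\beta'\cdot Z$ modulo $\Or_{n+1}$. By
Proposition~\ref{prop:Q}, we can choose first $\beta'$ so that
$R+i\beta'\cdot Z\in X$, and then $W'=-L^{-1}(R+i\beta'\cdot Z)$. The new
remainder lies in $\Or_{n+1}$.

We sum these corrections as in Borel's lemma: the $n$-th one is cut off
smoothly to $\rho\le\epsilon_n$, where $\epsilon_n\to0$ fast enough,
independently of $\kappa$. The sums differ from the $n$-th approximation by
$O(\rho^n)$, and their first derivatives by $O(\rho^{n-1})$. By
\eqref{eq:R}, the final remainder is $O(\rho^{n-1})$ for every $n$.
\end{proof}

\subsection{Evolution of the parameters}

Consider sequences $\gamma_n=(\theta_n,\ell_n)$ and $b_n$ such that
\begin{equation}\label{eq:red}
 \gamma_{n+1}=\gamma_n+\kappa b_n,\qquad b_{n+1}=b_n+\kappa\beta(\ell_n,b_n),
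 \qquad\theta_0=0 .
\end{equation}
Write $\rho_n$, $V_n$, $R_n$ for the values of $\rho$, $V$, $R$ at
$(\ell_n,b_n)$, and set $v_n=G_{\gamma_n}V_n$. By \eqref{eq:inv},
\begin{equation}\label{eq:app}
 \Theta(v_n)=v_{n+1}+i\kappa G_{\gamma_n}R_n .
\end{equation}

\begin{lemma}\label{lem:orbit}
For $s_0$ large, independently of $\kappa$, \eqref{eq:red} has a solution
for $n\in\N$ with
\[
 e^{\ell_n}\asymp s_n,\qquad\rho_n\asymp s_n^{-1},\qquad
 \text{where }s_n=s_0+\kappa n .
\]
The implicit constants do not depend on $s_0$.
\end{lemma}

\begin{proof}
Let $\omega=\sqrt{-\mu_2}$. We write
\[
 \ell_n=\log(\omega s_n)+\xi_n^0,\qquad
 s_nb_n=-\omega^{-2}\mu+(\xi^1_n,\xi^2_n).
\]
For $|\xi_n|\le1$, \eqref{eq:red} becomes
\[
 \xi_{n+1}=\xi_n+\frac\kappa{s_n}\big(J\xi_n+f_n(\xi_n)\big),\qquad
 J\xi=\big(\xi^2,\ \xi^1-2\omega^{-2}\mu_1\xi^0,\ \xi^2+2\xi^0\big),
\]
where $f_n$ is continuous and $|f_n(\xi)|\lesssim|\xi|^2+s_n^{-1}$. The
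eigenvalues of $J$ are $-1$, $1$ and $2$.

Take a sequence with $|\xi_n|\le s_n^{-1/2}$, and solve the linear
recurrence with the source $f_n(\xi_n)=O(s_n^{-1})$, in a basis of
eigenvectors. For the eigenvalue $-1$, we sum forward from a zero initial
value. For the other two, we sum backward from infinity. The result is
$O(s_n^{-1}\log s_n)$, hence at most $s_n^{-1/2}$ if $s_0$ is large. This
defines a continuous self-map of a convex set that is compact in the product
topology. The Schauder--Tychonoff theorem gives a fixed point.
\end{proof}

\section{The linearized flow}\label{sec:lin}

Let $A_n=D\Theta(v_n)=1+i\kappa L_n$. The limit operator $1+i\kappa L$ has
two Jordan blocks, so a direct perturbation argument would not give
polynomial bounds. We use the invariant quadratic form \eqref{eq:symp}, and
we treat the symmetry directions separately.

\begin{proposition}\label{prop:lin}
Along any solution of \eqref{eq:red} on which $\rho$ stays small enough, we
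have, for $n<n'$,
\[
 \big\|(A_{n'-1}\cdots A_n)^{\pm1}\big\|_{L^2\to L^2}\lesssim
 \big(\rho_n^{-1}+\rho_{n'}^{-1}\big)\exp\Big(C\kappa\sum_{n\le j<n'}\rho_j\Big).
\]
\end{proposition}

\begin{proof}
All norms in this proof are taken in $L^2$. By \eqref{eq:red},
$\rho_{n+1}=\rho_n(1+O(\kappa\rho_n))$. Also, $v_{n+1}=G_{\gamma_n}V_n'$,
where $V_n'=G_{\kappa b_n}V_{n+1}=V_n+O(\kappa\rho_n)$ in $\Sch$. Thus $L_n$
and $L_{n+1}$ are the conjugates of $DF_{\ell_n}(V_n)$ and
$DF_{\ell_n}(V_n')$ by the same isometry $G_{\gamma_n}$. With
$k_n^j=K_jv_n$, Proposition~\ref{prop:map}(2) gives
\begin{equation}\label{eq:slow}
 \|L_n\|\lesssim1,\qquad \|L_{n+1}-L_n\|+\|k_{n+1}^j-k_n^j\|\lesssim\kappa\rho_n .
\end{equation}
By gauge invariance, $A_nk_n^1=i\Theta(v_n)$. By \eqref{eq:dell} and
Proposition~\ref{prop:map}(3),
$A_nk_n^2=\Lambda\Theta(v_n)+O(\kappa e^{-2\ell_n})$. With \eqref{eq:app},
this proves the first estimate below. The second follows from it, by
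\eqref{eq:slow} and \eqref{eq:symp}:
\begin{equation}\label{eq:ker}
 A_nk_n^j=k_{n+1}^j+O(\kappa\rho_n^2),\qquad
 \|L_nk_n^j\|+\|L_n^*k_n^j\|\lesssim\rho_n .
\end{equation}

Decompose $r=a\cdot k_n+r^\perp$, with $a\in\R^2$ and
$r^\perp\perp k_n^1,k_n^2$. Note that $\<v_n,r\>=\<v_n,r^\perp\>$. Define
\[
 \mathcal E_n(r)=\<L_nr^\perp,r^\perp\>+C_0\<v_n,r\>^2+\rho_n^2|a|^2 .
\]
By Proposition~\ref{prop:map} and Remark~\ref{rem:cons},
$DF_\ell(V(\ell,b))\to L$ in norm as $\rho\to0$, uniformly in $\kappa$. So
Proposition~\ref{prop:Q}(1) yields
\begin{equation}\label{eq:coer}
 \mathcal E_n(r)\asymp\|r^\perp\|^2+\rho_n^2|a|^2 .
\end{equation}

Since $A_nr^\perp=r^\perp+O(\kappa\|r^\perp\|)$, the coordinates $a'$ of
$A_nr^\perp$ along $k_{n+1}$ are $O(\kappa\|r^\perp\|)$. By \eqref{eq:ker},
the decomposition of $A_nr$ at step $n+1$ is given by
\[
 \tilde a=a+a'+O(\kappa\rho_n^2|a|),\qquad
 \tilde r^\perp=A_nr^\perp-a'\cdot k_{n+1}+O(\kappa\rho_n^2|a|).
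\]
We compare the three terms of $\mathcal E_{n+1}(A_nr)$ with those of
$\mathcal E_n(r)$, modulo $O(\kappa\rho_n\mathcal E_n(r))$.
\begin{itemize}
\item By \eqref{eq:slow} and the second part of \eqref{eq:ker}, the first
term equals $\<L_nA_nr^\perp,A_nr^\perp\>$. This is $\<L_nr^\perp,r^\perp\>$,
by \eqref{eq:symp}.
\item Conservation of mass gives $\<\Theta(v_n),A_nr\>=\<v_n,r\>$. Hence
$\<v_{n+1},A_nr\>=\<v_n,r\>+O(\kappa\rho_n^2\|r\|)$, and the second term is
unchanged.
\item The third term is unchanged, by the formulas for $\tilde a$ and
$\rho_{n+1}$.
\end{itemize}
Therefore $\mathcal E_{n+1}(A_nr)=(1+O(\kappa\rho_n))\mathcal E_n(r)$. We
conclude by iteration, since
$\rho_n^2\|r\|^2\lesssim\mathcal E_n(r)\lesssim\|r\|^2$ by \eqref{eq:coer}.
\end{proof}

\section{Growth of Sobolev norms: proof of Theorems~\ref{theo:main}
and~\ref{theo:nopoly}}\label{sec:growth}

The sequence $v_n+r_n$ is an orbit of $\Theta$ if and only if
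\begin{equation}\label{eq:r}
 r_{n+1}=A_nr_n+\kappa f_n(r_n),\qquad
 \kappa f_n(r):=\Theta(v_n+r)-v_{n+1}-A_nr .
\end{equation}
Fix a reference scale $\bar\ell$, and set $|r|_k=\|T_{-\bar\ell}r\|_k$ and
$\lambda_n=e^{|\ell_n-\bar\ell|}$. We conjugate by $G_{\gamma_n}$, and apply
Proposition~\ref{prop:map} and \eqref{eq:app}. For $k\ge0$,
\begin{equation}\label{eq:gain}
 |(e^{-i\pi\kappa}A_n-1)r|_{k+1/2}\lesssim\kappa\lambda_n^{2k+1/2}|r|_k .
\end{equation}
If $\lambda_n^3(|r|_3+|r'|_3)$ is small, then
\begin{equation}\label{eq:f}
 |f_n(0)|_3=O(\lambda_n^3\rho_n^\infty),\qquad
 |f_n(r)-f_n(r')|_3\lesssim\lambda_n^9(|r|_3+|r'|_3)|r-r'|_3 .
\end{equation}

\subsection{Proof of Theorem~\ref{theo:main}}

We take the solution of Lemma~\ref{lem:orbit} and $\bar\ell=0$, so that
$\lambda_n\asymp s_n$.

\smallbreak
\noindent\emph{The linear problem.} Let $\|f_n\|_3\le s_n^{-q}$, with $q$
large. The sequence
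\[
 r_n=-\kappa\sum_{j\ge n}(A_j\cdots A_n)^{-1}f_j
\]
solves $r_{n+1}=A_nr_n+\kappa f_n$. By Proposition~\ref{prop:lin},
\[
 \|r_n\|_0\lesssim\kappa\sum_{j\ge n}s_j(s_j/s_n)^Cs_j^{-q}\lesssim s_n^{2-q}.
\]
For $k\le5/2$, \eqref{eq:gain} bounds the increments of
$e^{-i\pi\kappa n}r_n$ in $\Sigma^{k+1/2}$ by
$C\kappa(s_n^6\|r_n\|_k+s_n^{-q})$. Summing them from infinity, we gain half
a derivative at the cost of a factor $s_n^7$. After six steps,
\begin{equation}\label{eq:loss}
 \|r_n\|_3\le C_q\,s_n^{44-q},
\end{equation}
with $C_q$ independent of $s_0$ and $\kappa$.

\smallbreak
\noindent\emph{The nonlinear problem.} If $\|r_n\|_3\le s_n^{-q}$, then
$\|f_n(r_n)\|_3\lesssim s_n^{9-2q}$ by \eqref{eq:f}. Fix $q>53$ large, and
then $s_0$ large. By \eqref{eq:f} and \eqref{eq:loss}, the contraction
principle gives a solution of \eqref{eq:r} with $\|r_n\|_3\le s_n^{-q}$.
Applying \eqref{eq:loss} again replaces $q$ by $2q-53$. By iteration,
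$\|r_n\|_3=O(s_n^{-\infty})$.

Suppose that $\|r_n\|_k=O(s_n^{-\infty})$ for some $k\ge3$. Then
$V_n+G_{\gamma_n}^{-1}r_n$ lies in $\Ba$ and is bounded in $\Sigma^k$. We
have
\[
 e^{-i\pi\kappa}r_{n+1}-r_n=-i\kappa G_{\gamma_n}
 \big(N_{\ell_n}(V_n+G_{\gamma_n}^{-1}r_n)-N_{\ell_n}(V_n)-e^{-i\pi\kappa}R_n\big).
\]
By Proposition~\ref{prop:map}(2), this is $O(\kappa s_n^{-\infty})$ in
$\Sigma^{k+1/2}$. Summing from infinity, and arguing by induction on $k$, we
get $r_n=O(s_n^{-\infty})$ in $\Sch$.

\smallbreak
\noindent\emph{Conclusion.} Let $v$ solve \eqref{eq:v} with
$v(0)=v_0+r_0\in\Sch$. Then $v(2\pi n)=e^{-i\pi\kappa n}(v_n+r_n)$. By
Proposition~\ref{prop:map}(1), $T_{-\ell_n}v(t)$ is bounded in $\Sch$ for
$t\in[2\pi n,2\pi(n+1)]$, uniformly in $n$. Its $L^2$ norm is bounded from
below. By the uncertainty principle and interpolation, so are its
$\dot H^k$ norms. Hence
\[
 \|v(t)\|_k\asymp\|v(t)\|_{H^k}\asymp e^{k\ell_n}\asymp(1+\kappa t)^k .
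\]
Since $\|u(t)\|_k\asymp\eta\|v(t)\|_k$ and $\kappa=\eta^2$, the first
statement follows. For $t\in\pi\N$, we have $\dot g_j(t)=0$, and $u(t)$ is a
dilate of $\eta v(t)$ by factors close to $1$, up to a constant phase. This
gives the bounds in $H^k$. The statement on $E(t)$ follows from
$\|u\|_{L^4}^4\lesssim\|u\|_{L^2}^2\|\nabla u\|_{L^2}^2$. \qed

\subsection{Exponential growth on long intervals}

\begin{proposition}\label{prop:exp}
Let $q\ge1$, and let $\nu>0$ be small, depending on $q$. Let
$\ell_0\ge2|\log\nu|$, $v_0=T_{\ell_0}V(\ell_0,(0,\nu))$, and let $n_*$ be
the integer part of $q|\log\nu|/(\kappa\nu)$. Then
\[
 \|\nabla T_{-\ell_0}\Phi^{n_*}(v_0)\|_{L^2}\gtrsim\nu^{-q},
\]
uniformly in $\kappa$, $\ell_0$ and $\nu$.
\end{proposition}

\begin{proof}
Solve \eqref{eq:red} with $b_0=(0,\nu)$. As long as $|b_n-b_0|\le\nu/2$,
$\ell_n$ increases, $\rho_n\asymp\nu$, and $|\beta|\lesssim\nu^3$. By
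induction, for all $n\le n_*$,
\[
 b_n=b_0+O(\nu^2|\log\nu|),\qquad
 \ell_n=\ell_0+\kappa\nu n+O(\nu|\log\nu|^2).
\]
Take $\bar\ell=\ell_0$, so that $\lambda_n\lesssim\nu^{-q}$ and
$\lambda_{n_*}\asymp\nu^{-q}$. Solve \eqref{eq:r} forward, with $r_0=0$. The
bound of Proposition~\ref{prop:lin} is a fixed power of $1/\nu$, and so is
$\kappa n_*$. Summing forward, first in $L^2$ and then six times with
\eqref{eq:gain}, we get
\[
 |r_n|_3\le\nu^{-C(q)}\max_{j<n}|f_j(r_j)|_3 .
\]
By \eqref{eq:f} and induction on $n$, $|r_n|_3=O(\nu^\infty)$ for
$n\le n_*$. It remains to note that
$\|\nabla T_{-\ell_0}v_{n_*}\|_{L^2}\asymp\lambda_{n_*}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:nopoly}]
For some $k\in\N$, $\mathcal U$ contains all Schwartz functions that are
small enough in $\Sigma^k$. In Proposition~\ref{prop:exp}, take
$\ell_0=2|\log\nu|$ and $\eta=\nu^{2k+1}$. Then $\|u_0\|_k\lesssim\nu$. At
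time $t=2\pi n_*\le\nu^{-4k-4}$, we have
$\|\nabla u(t)\|_{L^2}\gtrsim\nu^{2k-1-q}$. Choose $q>2k+(4k+4)A$, and let
$\nu\to0$.
\end{proof}

We shall also need the limit of Proposition~\ref{prop:exp}.

\begin{corollary}\label{cor:av}
There is $C>0$ such that for every $B>0$, the equation
$i\d_sW=\Av_\alpha(W)$ has a solution $W\in C^1([0,s_*];\Sch)$, for some
$s_*>0$, with $\|W(0)\|_{H^1}\le C$ and $\|\nabla W(s_*)\|_{L^2}\ge B$.
\end{corollary}

\begin{proof}
Fix $q=1$ and $\nu$ small, and let $W_n=T_{-\ell_0}\Phi^n(v_0)$, $n\le n_*$.
By the previous proof, $T_{\ell_0-\ell_n}W_n\in\Ba$, and
\[
 W_{n+1}=W_n-i\kappa\,T_{\ell_n-\ell_0}N_{\ell_n}(T_{\ell_0-\ell_n}W_n).
\]
The numbers $\kappa n$ and $\ell_n-\ell_0$ are bounded independently of
$\kappa$ and $\ell_0$. By Remark~\ref{rem:cons} and induction on $k$, $W_n$
is bounded in every $\Sigma^k$. Proposition~\ref{prop:map} then gives
\[
 W_{n+1}=W_n-i\kappa\big(\Av_\alpha(W_n)+O(\kappa+e^{-2\ell_0})\big)
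 \quad\text{in }\Sch .
\]
Let $\kappa\to0$ and $\ell_0\to\infty$. Ascoli's theorem yields a solution
with $W(0)=Q_0+O(\nu)$ and $\|\nabla W(s_*)\|_{L^2}\gtrsim1/\nu$.
\end{proof}

\section{Generic data: proof of Theorem~\ref{theo:generic}}\label{sec:generic}

Now $d=2$ or $3$, functions need not be even, and we take $\kappa=1$ in
\eqref{eq:w}. To an arbitrary initial datum, we add a concentrated wave of
small energy, located far from the origin. If the total energy stays
bounded, this wave follows an averaged equation. But that equation can
multiply the energy by any factor.

\subsection{The averaged equation}

Let
$S_\pm(\tau)=\exp\frac{i\tau}2\big((1\pm\delta)\d_1^2+(1\mp\delta)\d_2^2+\d_3^2\big)$,
where the last term is absent if $d=2$. Consider
\begin{equation}\label{eq:av}
 i\d_sV=\Av(V):=\sqrt{1-\delta^2}\sum_\pm\int_\R S_\pm(-\tau)
 \big(|S_\pm(\tau)V|^2S_\pm(\tau)V\big)d\tau .
\end{equation}
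If $V(s)$ is a solution, so is $aV(a^2s)$ for $a>0$.

\begin{lemma}\label{lem:gain}
For every $B>0$, there is $\varphi\in\Sch(\R^d)$, with
$\|\varphi\|_{H^1}=1$, such that \eqref{eq:av} has no solution on $\R_+$
with $V(0)=\varphi$ and $\sup_s\|V(s)\|_{H^1}\le B$.
\end{lemma}

\begin{proof}
Let $d=2$. By the $L^4_{\tau,x}$ Strichartz estimate and duality, $\Av$
comes from a bounded trilinear map on $L^2$, so solutions are unique. The
explicit kernel of $S_\pm(\tau)$ shows that the integrand in \eqref{eq:av} is
$z^2\Cu(z\ve_\mp,V)$, where $z=(1-\delta^2)^{-1/2}\tau^{-1}$. Thus
$\Av=\Av_\alpha$, and Corollary~\ref{cor:av} applies.

Let $d=3$. A dilation in $x_3$ replaces $\d_3^2$ by $\epsilon^2\d_3^2$. Call
$\Av^\epsilon$ the resulting operator. Take the Fourier transform in $x_3$,
and set $n_V(\xi_3)=\|\widehat V(\cdot,\xi_3)\|_{L^2(\R^2)}$. The dispersion
in $x_3$ only produces a factor of modulus one in the $\tau$ integral. So
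the two-dimensional estimate gives
\[
 n_{\Av^\epsilon(V)}\lesssim n_V*n_V*n_V(-\,\cdot),
\]
and similarly for the trilinear map. This map is therefore bounded on
$\mathcal Y=H^1(\R_{x_3};L^2(\R^2))$, uniformly in $\epsilon$. In particular,
solutions are unique in $\mathcal Y\supset H^1(\R^3)$. By dominated
convergence, $\Av^\epsilon(V)\to\Av^0(V)$ in $\mathcal Y$, uniformly on
compact sets.

Take $W$ as in Corollary~\ref{cor:av}, and fix $\chi\in C_c^\infty(\R;[0,1])$
equal to $1$ on $[0,1]$. The function
$V^0=\chi(x_3)W(\chi(x_3)^2s,x_1,x_2)$ solves the equation with
$\epsilon=0$. By Gronwall's lemma, the solutions $V^\epsilon$ with the same
initial datum converge to $V^0$ in $C([0,s_*];\mathcal Y)$. Hence
\[
 \liminf_{\epsilon\to0}\|\nabla_{x_1,x_2}V^\epsilon(s_*)\|_{L^2}
 \ge\|\nabla W(s_*)\|_{L^2},
\]
while $\|V^\epsilon(0)\|_{H^1}\lesssim1$. Undoing the dilation multiplies
the $L^2$ norms of $V^\epsilon$ and $\nabla_{x_1,x_2}V^\epsilon$ by the same
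factor, and that of $\d_3V^\epsilon$ by a smaller one. We conclude by
normalizing the amplitude.
\end{proof}

\subsection{Passing to the limit}

\begin{lemma}\label{lem:limit}
Suppose that all solutions of \eqref{eq:w} with $\|w(0)-w_*\|_1<r$ satisfy
$\sup_{t\ge0}\|w(t)\|_1\le B$. Then for every $\varphi\in\Sch$ with
$\|\varphi\|_{H^1}\le r/2$, \eqref{eq:av} has a solution on $\R_+$ with
$V(0)=\varphi$ and $\sup_s\|V(s)\|_{H^1}\le2B$.
\end{lemma}

\begin{proof}
Let $\one=(1,\dots,1)$, and define the unitary operator
$P_\lambda f(x)=\lambda^{d/2}f(\lambda(x-\lambda\one))$. Let $w^\lambda$ be
the solution with initial datum $w_*+\lambda^{-1}P_\lambda\varphi$. For large
$\lambda$, this datum belongs to the given ball. Set
\[
 V^\lambda(s)=\lambda P_\lambda^{-1}U(\psi(t))^{-1}w^\lambda(t),\qquad
 s=\frac{\lambda^{d-4}t}{2\pi}.
\]
For $\zeta\in\Sch$ and $\zeta^\lambda(t)=U(\psi(t))P_\lambda\zeta$, we have
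\begin{equation}\label{eq:weak}
 \<V^\lambda(s)-V^\lambda(0),\zeta\>=\lambda\int_0^t\sqrt{g_1g_2}\,
 \<-i|w^\lambda|^2w^\lambda,\zeta^\lambda\>\,dt'.
\end{equation}
Moreover, $\<V^\lambda(0),\zeta\>\to\<\varphi,\zeta\>$, since
$\lambda\|w_*\|_{L^2(|x|>\lambda/2)}\to0$.

\smallbreak
\noindent\emph{Test functions.} The curve
$\Gamma=\{-(\cot\psi_j(t))_j\ ;\ t\notin\pi\Z\}$ is closed in $\R^d$, and
has measure zero. We use products $\zeta=\prod\zeta_j(x_j)$, where
$\widehat\zeta_j\in C_c^\infty(I_j)$, and $\prod I_j$ is a compact box
disjoint from $\Gamma$. Fix a countable set $\mathcal D$ of such functions,
whose real span is dense in $L^2$. By Mehler's formula,
$|\zeta^\lambda(t,x)|$ is, for almost every $t$, the product over $j$ of
\[
 \Big(\frac\lambda{2\pi|\cos\psi_j|}\Big)^{1/2}
 \Big|\int_\R\exp\Big\{\frac{i\lambda^2}{\cos\psi_j}
 \Big(\big(\tfrac{x_j}\lambda-\cos\psi_j\big)\xi-\tfrac{\xi^2}2\sin\psi_j\Big)\Big\}
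 \widehat\zeta_j(\xi)\,d\xi\Big| .
\]
Since $|\sin\psi_j|\asymp|\sin t|$, the dispersive estimate gives
\begin{equation}\label{eq:zeta}
 \|\zeta^\lambda(t)\|_{L^4}^4\lesssim\|\zeta^\lambda(t)\|_{L^\infty}^2
 \lesssim\big(\lambda|\sin t|+\lambda^{-1}\big)^{-d}.
\end{equation}
By compactness, there is $c_1>0$ such that
$\max_j|\cos\psi_j+\xi_j\sin\psi_j|\ge3c_1$ for all $t$ and all
$\xi\in\prod I_j$. If $|x|\le c_1\lambda$, there is then an index $j$ such
that $|x_j/\lambda-\cos\psi_j-\xi\sin\psi_j|\ge c_1$ for all $\xi\in I_j$.
Integration by parts shows that $\zeta^\lambda=O(\lambda^{-\infty})$ on
$\{|x|\le c_1\lambda\}$, uniformly in $t$.

\smallbreak
\noindent\emph{Away from the focal times.} We use the local theory of
\cite[\S2]{Ca11}: on a time interval of fixed length, a bound on $u$ in
$L^\infty_t\Sigma$ implies bounds on $u$, $xu$ and $\nabla u$ in the
admissible Strichartz norms. By periodicity, $w^\lambda$, $xw^\lambda$ and
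$\nabla w^\lambda$ are thus uniformly bounded on each period, in
$L^4_tL^4_x$ if $d=2$, and in $L^4_tL^3_x$ if $d=3$. For $d=3$, we apply
$\|f\|_{L^4}\lesssim\|f\|_{L^3}^{3/4}\|\nabla f\|_{L^3}^{1/4}$ after a smooth
cutoff. In both cases we get, on each period,
\[
 \|w^\lambda\|_{L^4_tL^4_x(|x|\ge c_1\lambda)}\lesssim\lambda^{-1+(d-2)/4}.
\]
Let $T\ge0$. By \eqref{eq:zeta} and H\"older's inequality, the times in one
period whose distance to $\pi\Z$ is at least $T\lambda^{-2}$ contribute to
\eqref{eq:weak} at most
\begin{equation}\label{eq:far}
 C\lambda^{d-4}(1+T)^{-1/4}+O(\lambda^{-\infty}).
\end{equation}
One period has length $\lambda^{d-4}$ in the variable $s$. Taking $T=0$, we
see that $\<V^\lambda(s),\zeta\>$ is uniformly Lipschitz in $s$, up to an
error $o(1)$. After extraction, it converges locally uniformly in $s$, for
all $\zeta\in\mathcal D$.

\smallbreak
\noindent\emph{Near the focal times.} For $t=\pi n+\tau\lambda^{-2}$ and
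$|\tau|\le T$, set
\[
 W_n^\lambda(\tau)=\lambda P_\lambda^{-1}U(\pi n\one)^{-1}w^\lambda(t),\qquad
 \widetilde U=P_\lambda^{-1}U(\psi(t)-\pi n\one)P_\lambda .
\]
Then $W_n^\lambda(\tau)=\widetilde UV^\lambda(s)$, and
\[
 \widetilde U=\exp\Big(-\frac i2\sum_j\lambda^2(\psi_j(t)-\pi n)
 \big(-\d_j^2+(1+\lambda^{-2}x_j)^2\big)\Big).
\]
Since $\lambda^2(\psi_j(t)-\pi n)\to g_j(\pi n)\tau$, we have
$\widetilde U\zeta\to e^{-id\tau/2}S_\pm(\tau)\zeta$ in $\Sch$, with the sign
$(-1)^n$. Up to a constant phase, $U(\pi n\one)$ is the change of variables
$x\mapsto(-1)^nx$. Therefore
\[
 \|\nabla W_n^\lambda\|_{L^2}^2+\big\||\one+\lambda^{-2}x|\,W_n^\lambda\big\|_{L^2}^2\le2B^2,
 \qquad\|W_n^\lambda\|_{L^2}\le B\lambda .
\]
So $W_n^\lambda$ is bounded in $H^1(|x|\le\lambda^2/2)$, and the complement
of this ball is negligible when we test against Schwartz functions.

Fix $s>0$, $\tau$ and the parity of $n$, and let $\lambda^{d-4}n/2\to s$.
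Every subsequence of $W_n^\lambda(\tau)$ has a further subsequence that
converges in $L^4_{\rm loc}$ to some $W$, with $\|W\|_{H^1}\le2B$ and
\[
 \<W,e^{-id\tau/2}S_\pm(\tau)\zeta\>=\lim\<V^\lambda(s),\zeta\>,\qquad
 \forall\zeta\in\mathcal D .
\]
The case $\tau=0$ shows that this limit equals $\<V(s),\zeta\>$, for a
unique $V(s)$, and that $\|V(s)\|_{H^1}\le2B$. For general $\tau$, it
follows that $W=e^{-id\tau/2}S_\pm(\tau)V(s)$, whatever the subsequence.

The contribution of the interval $|t-\pi n|\le T\lambda^{-2}$ to
\eqref{eq:weak} is
\[
 \lambda^{d-4}\int_{-T}^T\sqrt{g_1g_2}\,
 \<-i|W_n^\lambda|^2W_n^\lambda,\widetilde U\zeta\>\,d\tau .
\]
The integrand is uniformly bounded, and we have just identified its limit.
For each parity, the sum over $n$ is the integral in $s$ of a step function.
We apply dominated convergence, and then let $T\to\infty$, using
\eqref{eq:far}. This gives
\[
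 \<V(s)-\varphi,\zeta\>=\int_0^s\<-i\Av(V(s')),\zeta\>\,ds',\qquad
 \forall\zeta\in\mathcal D .
\]
Since $\Av(V)$ is bounded in $L^2$, the identity extends to all
$\zeta\in L^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:generic}]
For $B\in\N$, the set of data with $\sup_{t\ge0}\|w(t)\|_1\le B$ is closed
in $\Sigma$, by continuity of the flow. Suppose that it contains a ball of
radius $r$. By Lemma~\ref{lem:limit} and a change of amplitude, every
$\varphi\in\Sch$ with $\|\varphi\|_{H^1}=1$ then gives a global solution of
\eqref{eq:av}, bounded by $4B/r$ in $H^1$. This contradicts
Lemma~\ref{lem:gain}. So these sets have empty interior, and the result
follows from Baire's theorem.
\end{proof}

\end{document}
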